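\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\mean}[1]{\frac1{|#1|}\int_{#1}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}

\title[Optimal regularity for the two-phase Robin problem]{Optimal regularity for the two-phase Robin problem with arbitrary boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

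\begin{document}

\begin{abstract}
We consider the two-phase problem with Robin conditions on the free boundary introduced by Guarino Lo Bianco, La Manna and Velichkov, with no sign assumption on the boundary datum. In every dimension, we prove that minimizers exist among sets of locally finite perimeter, that they satisfy a Lipschitz estimate independent of the Robin parameter, and that the free boundary is analytic outside a singular set. This set has codimension at least eight where the solution does not vanish, and at least two on the nodal set. Examples in the appendix show that both bounds are attained.
\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\R^d$, $d\ge2$, be a smooth, bounded and connected open set, and let $\beta>0$. In \cite{GLV}, Guarino Lo Bianco, La Manna and Velichkov introduced the functional
$$J_\beta(u,\Omega)=\int_D|\nabla u|^2\,dx+\beta\int_{\partial^*\Omega}u^2\,d\HH^{d-1}.$$
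The boundary data are a set $E\subset\R^d$ of finite perimeter and a function $v\in H^1_{loc}(\R^d)$ with $\int_{\partial^*E}v^2\,d\HH^{d-1}<\infty$. They determine the classes
$$\mathcal V=\big\{u\in H^1_{loc}(\R^d):u-v\in H^1_0(D)\big\},\qquad
\mathcal E=\big\{\Omega:\Per(\Omega)<\infty,\ \Omega\setminus D=E\setminus D\big\},$$
and the problem
\begin{equation}\label{e:pb}
\min\big\{J_\beta(u,\Omega)\ :\ u\in\mathcal V,\ \Omega\in\mathcal E\big\}.
\end{equation}
Under the assumption that $v\ge m$ for a constant $m>0$, the following is proved in \cite[Theorem 1.1, Remark 1.2, Theorem 5.1]{GLV}. Problem \eqref{e:pb} has a solution. For every solution, $u$ is H\"older continuous and bounded away from zero, and $\Omega$ is an almost-minimizer of the perimeter. Outside the singular set of this almost-minimizer, which is empty for $d\le7$ and has dimension at most $d-8$ otherwise, $\partial\Omega\cap D$ is $C^\infty$ and $u$ is $C^\infty$ up to it from both sides.

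Here we remove the assumption on $v$ and we determine the optimal regularity of $u$ and $\partial\Omega$. If $u$ is allowed to vanish, the energy no longer controls the perimeter, so we work in the class
$$\mathcal A=\big\{(u,\Omega)\ :\ u\in\mathcal V,\ \ \Omega\text{ measurable},\ \ \Omega\setminus D=E\setminus D,\ \ u^2\ind_\Omega\in BV_{loc}(\R^d)\big\}.$$
It contains all the couples of finite energy in $\mathcal V\times\mathcal E$. We extend $J_\beta$ to $\mathcal A$ by replacing $\partial^*\Omega$ with the essential boundary $\partial^e\Omega$, the set of points where $\Omega$ has neither density $0$ nor density $1$, and we consider the problem
\begin{equation}\label{e:pbA}
\min\big\{J_\beta(u,\Omega)\ :\ (u,\Omega)\in\mathcal A\big\}.
\end{equation}
We only exclude the trivial case in which $v$ has zero trace on $\partial D$; there $u=0$ in $D$ and $\Omega\cap D$ is arbitrary.

\begin{teo}[Existence and optimal regularity]\label{t:main}
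Let $\beta$, $D$, $E$ and $v$ be as above, where $v$ may vanish and change sign, and has non-zero trace on $\partial D$.
\begin{enumerate}[\rm(i)]
\item Problem \eqref{e:pbA} has a solution, and its minimum equals the infimum in \eqref{e:pb}. For every solution $(u,\Omega)$ of \eqref{e:pbA}, the set $\Omega$ has locally finite perimeter in $D$.
\item For every solution, $u$ is locally Lipschitz in $D$ and
\begin{equation}\label{e:lip}
\|\nabla u\|_{L^\infty(B_{r/2}(x))}\le\frac{C_d}{r}\Big(\mean{B_r(x)}u^2\Big)^{1/2}\qquad\text{whenever}\quad B_r(x)\subset D,
\end{equation}
where $C_d$ depends only on the dimension. If $v\ge0$ on $\partial D$, then $u>0$ in $D$.
\item For every solution, $\partial\Omega\cap D$ is the disjoint union of a relatively open set $\Reg(\partial\Omega)$ and a set $\Sing(\partial\Omega)$ such that:
\begin{itemize}
\item $\Reg(\partial\Omega)$ is an analytic hypersurface, and $u$ is analytic up to it from both sides;
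\item $\Sing(\partial\Omega)\cap\{u\ne0\}$ is empty if $d\le7$; if $d\ge8$, it is countably $(d-8)$-rectifiable and has locally finite $\HH^{d-8}$ measure in $D\cap\{u\neq0\}$;
\item $\Sing(\partial\Omega)\cap\{u=0\}$ has Hausdorff dimension at most $d-2$.
\end{itemize}
\end{enumerate}
\end{teo}

\begin{oss}
By (i), every solution of \eqref{e:pb} solves \eqref{e:pbA}, so the theorem applies to the minimizers of \cite{GLV}. It is optimal in the following respects.
\begin{enumerate}[\rm(a)]
\item The normal derivative of $u$ jumps by $\beta u$ across $\Reg(\partial\Omega)$, so in general $u$ is not $C^1$.
\item The dimension $d-8$ is attained for every $d\ge8$, with a datum $v\ge1/2$ (Proposition \ref{p:simons}). The dimension $d-2$ is attained for every $d\ge2$ (Proposition \ref{p:nodal-ex}).
\item The perimeter may be infinite near $\partial D$, and \eqref{e:pb} may have no solution, even for smooth $v$ (Proposition \ref{p:nodal-ex}). Thus the class $\mathcal E$ has to be enlarged.
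\end{enumerate}
We do not know whether $\Sing(\partial\Omega)\cap\{u=0\}$ has locally finite $\HH^{d-2}$ measure.
\end{oss}

\subsection{Outline of the proof and plan of the paper}

\subsubsection{Existence and non-degeneracy}
In the class $\mathcal A$, a solution is given by the direct method (Section \ref{s:existence}). In Section \ref{s:basic} we show that Almgren's frequency \cite{Alm} is monotone along minimizers. This replaces the lower bound on $u$, and implies that $u$ changes sign near each of its zeros.

\subsubsection{Lipschitz continuity}
Where $u\neq0$, we have $\Delta u=\beta u\,\HH^{d-1}\res\partial\Omega$, so $\nabla u$ is essentially the Riesz transform of the surface measure. In Section \ref{s:lip} we bound each component of the Riesz kernel, from one side, by the tangential divergence of an explicit vector field. Stationarity then bounds $\nabla u$ at scales below $1/\beta$, with no information on the singular set. At larger scales we compare $u$ with the modulus of a harmonic function.

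\subsubsection{Regularity of the free boundary}
In Section \ref{s:fb}, the Lipschitz estimate gives a bound on the mean curvature in $\{u\ne0\}$, and there we conclude by the theorems of Naber--Valtorta \cite{NV} and Morrey \cite{Mor}. Near the zeros of $u$ at which $\nabla u\ne0$, we prove a Hardy inequality on the free boundary. It controls both the unweighted perimeter and the set where the free boundary reaches $\{u=0\}$. The critical zeros are treated by a covering argument of the type used by Hardt and Simon \cite{HS}.

\subsection{On the Lipschitz continuity of the solutions}
When $d\le7$ and $v\ge m>0$, the local Lipschitz continuity of $u$ (but not the estimate \eqref{e:lip}) follows from the smoothness of the free boundary proved in \cite{GLV}. At singular points the linear theory does not apply. Indeed, potentials of surface measures are Lipschitz for $C^{1,\rm Dini}$ interfaces, while this can fail for Lipschitz and even for $C^1$ interfaces; see M\"uller \cite{Mu} and Erneta--Soria-Carro \cite{ES}. Our vector field is the Stokeslet plus a multiple of the radial field of the classical monotonicity formula. Other non-radial fields with a signed tangential divergence were used by Brendle--Hung \cite{BH} and Zhu \cite{Zhu} to obtain area bounds. The independence of \eqref{e:lip} from $\beta$ is analogous to the uniform bounds of Soave and Zilio \cite{SZ} for strongly competing systems.

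\subsection{Interfaces with degenerate weights}
A Robin interface that reaches $\{u=0\}$ appears in the cluster problem of \cite{GLV2}, which is set in the plane and has an additional volume term. Gasparetto, Paiano and Velichkov \cite{GPV} proved an $\eps$-regularity theorem, in every dimension, for perimeters whose weight is a power of the distance to a $C^{1,\alpha}$ boundary. In both works the weight vanishes at a fixed rate on a regular hypersurface. In our problem the nodal set can be singular, and $u$ can vanish there to any finite order.

\section{Preliminaries}

Unless otherwise stated, $c$ and $C$ are positive dimensional constants. Sobolev functions are identified with their approximate limits, which exist $\HH^{d-1}$-almost everywhere. By $\partial\Omega$ we mean the set of points $x$ such that $0<|\Omega\cap B_r(x)|<|B_r|$ for all $r>0$.

\subsection{Admissible couples}
We call $(u,\Omega)$ \emph{admissible} in an open set $A$ if $u\in H^1_{loc}(A)$, $\Omega$ is measurable and $u^2\ind_\Omega\in BV_{loc}(A)$.

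\begin{lemma}\label{l:bv}
Let $u\in H^1_{loc}(A)$.
\begin{enumerate}[\rm(a)]
\item If $(u,\Omega)$ is admissible, then $\partial^e\Omega\cap\{u\ne0\}$ is countably $\HH^{d-1}$-rectifiable in $A$ and, for a choice $\nu$ of its unit normal,
\begin{equation}\label{e:bv}
D(u^2\ind_\Omega)-2u\ind_\Omega\nabla u\,dx=u^2\nu\,\HH^{d-1}\res\partial^e\Omega.
\end{equation}
\item If $F$ has locally finite perimeter and $u^2\in L^1_{loc}(\HH^{d-1}\res\partial^*F)$, then $(u,F)$ is admissible.
\item The sets $\Omega$ for which $(u,\Omega)$ is admissible form an algebra.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g=u^2\ind_\Omega$, and let $x$ be a point where $u$ and $u^2\in W^{1,1}_{loc}$ have approximate limits. If $u(x)=0$ or $x\notin\partial^e\Omega$, then $g$ has approximate limit $0$ or $u^2(x)$ at $x$. Otherwise it has no approximate limit. By the Federer--Vol'pert theorem \cite[Theorem 3.78]{AFP}, the jump set of $g$ is therefore $\partial^e\Omega\cap\{u\neq0\}$ up to an $\HH^{d-1}$-null set, and the two traces are $0$ and $u^2$. The diffuse part of the derivative of a $BV$ function vanishes where its approximate limit is zero \cite[Proposition 3.92]{AFP}. Applying this to $g$ and to $u^2-g$, we see that the diffuse part of $Dg$ is $\ind_\Omega\nabla(u^2)\,dx$. This proves (a).

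In (b), the functions $\min\{u^2,k\}\ind_F$ are products of bounded $BV_{loc}$ functions, and \eqref{e:bv} bounds their variation locally, independently of $k$. Claim (c) follows from $u^2\ind_{\Omega\cup F}=\max\{u^2\ind_\Omega,u^2\ind_F\}$ and $u^2\ind_{\R^d\setminus\Omega}=u^2-u^2\ind_\Omega$.
\end{proof}

\subsection{Local minimizers}
We set
$$J_\beta(u,\Omega;U)=\int_U|\nabla u|^2\,dx+\beta\int_{U\cap\partial^e\Omega}u^2\,d\HH^{d-1}.$$
An admissible couple is a \emph{$\beta$-minimizer} in $A$ if, for every open $U\Subset A$, it minimizes $J_\beta(\cdot,\cdot\,;U)$ among the admissible couples that agree with it outside a compact subset of $U$. A minimizer in a closed ball is a minimizer in a neighborhood of it. The solutions of \eqref{e:pbA} are $\beta$-minimizers in $D$. If $(u,\Omega)$ is a $\beta$-minimizer and $\lambda\ne0$, then
$$\Big(\lambda u(x_0+r\,\cdot),\ \frac{\Omega-x_0}r\Big)\quad\text{is a $\beta r$-minimizer.}$$

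\section{Existence of a solution}\label{s:existence}

\begin{prop}\label{p:existence}
Problem \eqref{e:pbA} has a solution, and its minimum is the infimum in \eqref{e:pb}.
\end{prop}

\begin{proof}
The semicontinuity argument is the one of \cite[Lemma 2.4]{GLV}. The class $\mathcal A$ contains $(v,E)$. Let $(u_k,\Omega_k)$ be a minimizing sequence. Then $u_k-v$ is bounded in $H^1_0(D)$ and, by \eqref{e:bv}, $g_k=u_k^2\ind_{\Omega_k}$ is bounded in $BV_{loc}$. Up to a subsequence, $u_k\to u\in\mathcal V$ weakly in $H^1_{loc}$, strongly in $L^2_{loc}$ and a.e., and $g_k\to g\in BV_{loc}$ in $L^1_{loc}$ and a.e. As $g\in\{0,u^2\}$ a.e., we have $g=u^2\ind_\Omega$, where $\Omega=(\{g\ne0\}\cap D)\cup(E\setminus D)$. Moreover $\ind_{\Omega_k}\to\ind_\Omega$ a.e.\ in $\{u\neq0\}$, so $u_k\ind_{\Omega_k}\to u\ind_\Omega$ in $L^2_{loc}$. Hence the left-hand side of \eqref{e:bv} passes to the limit as a distribution. The total variation and the Dirichlet integral are lower semicontinuous, so $(u,\Omega)$ is a solution.

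By Lemma \ref{l:bv}(b), $J_\beta(u,\Omega)$ is at most the infimum in \eqref{e:pb}. For the converse, we set $\Omega_t=(\{g>t\}\cap D)\cup(E\setminus D)$. By the coarea formula, $p(t)=\Per(\{g>t\};D)$ is integrable on $(0,\infty)$, and $\Omega_t\in\mathcal E$ for a.e.\ $t$. The set $\Omega_t\Delta\Omega\subset\{u^2\le t\}$ has density zero at the points where $u^2>t$. Thus $u^2\le t$ at $\HH^{d-1}$-a.e.\ point of $\partial^e\Omega_t\setminus\partial^e\Omega\subset\overline D$, and
$$J_\beta(u,\Omega_t)\le J_\beta(u,\Omega)+\beta t\big(p(t)+\HH^{d-1}(\partial D)\big).$$
Since $p$ is integrable, $t\,p(t)\to0$ along a sequence $t\to0$.
\end{proof}

\section{Continuity and non-degeneracy}\label{s:basic}

Let $(u,\Omega)$ be a $\beta$-minimizer in $D$ with $u\not\equiv0$. All the balls in this section are compactly contained in $D$. We set
$$\mu=\HH^{d-1}\res\big(D\cap\partial^e\Omega\cap\{u\ne0\}\big),$$
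and we write $\dive_\tau\xi=\dive\xi-\nu\cdot D\xi\,\nu$ for the tangential divergence.

\subsection{Optimality conditions}
We differentiate the energy at $t=0$ along $((1+t\varphi)u,\Omega)$ and along $(u\circ\Phi_t^{-1},\Phi_t(\Omega))$, where $\Phi_t={\rm id}+t\xi$, $\varphi\in C_c^\infty(D)$ and $\xi\in C_c^\infty(D;\R^d)$. By Lemma \ref{l:bv}(a) and the area formula, this gives
\begin{gather}
\Delta(u^2)=2|\nabla u|^2+2\beta u^2\mu,\label{e:outer}\\
\beta\int u^2\dive_\tau\xi\,d\mu=\int\big(2\nabla u\cdot D\xi\,\nabla u-|\nabla u|^2\dive\xi\big)\,dx.\label{e:inner}
\end{gather}
In particular $u^2$ is subharmonic, and
\begin{equation}\label{e:cacc}
\sup_{B_{r/2}(x)}u^2+r^{2-d}J_\beta\big(u,\Omega;B_{r/2}(x)\big)\le\frac C{r^d}\int_{B_r(x)}u^2\le \frac C{r^{d-1}}\int_{\partial B_r(x)}u^2 .
\end{equation}
Let $h$ be the harmonic replacement of $u$ in $B_r(x)$. The couple $(h,\Omega\setminus B_r(x))$ is admissible by Lemma \ref{l:bv}, and comparing with it we get
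\begin{equation}\label{e:comp}
\int_{B_r(x)}|\nabla(u-h)|^2+\beta\int_{B_r(x)}u^2\,d\mu\le\beta\int_{\partial B_r(x)}u^2\,d\HH^{d-1}.
\end{equation}

\begin{lemma}[H\"older continuity and compactness]\label{l:holder}
If $(u,\Omega)$ is a $\beta$-minimizer in $\overline B_1$, with $\beta\le1$ and $|u|\le1$, then $\|u\|_{C^{0,1/2}(B_{1/2})}\le C$. If $(u_k,\Omega_k)$ are $\beta_k$-minimizers, $\beta_k\to0$ and $u_k$ is locally uniformly bounded, then a subsequence of $u_k$ converges locally uniformly to a harmonic function.
\end{lemma}

\begin{proof}
Let $x\in B_{1/2}$, $\rho\le r\le1/4$, and let $h$ be as in \eqref{e:comp}. As $|\nabla h|^2$ is subharmonic,
\begin{equation}\label{e:camp}
\int_{B_\rho(x)}|\nabla u|^2\le2\Big(\frac\rho r\Big)^d\int_{B_r(x)}|\nabla u|^2+2\int_{B_r(x)}|\nabla(u-h)|^2 .
\end{equation}
The last term is at most $Cr^{d-1}$. Campanato's iteration and \eqref{e:cacc} give $\int_{B_\rho(x)}|\nabla u|^2\le C\rho^{d-1}$, and Morrey's lemma gives the first claim. The second follows from the first and \eqref{e:comp}.
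\end{proof}

Thus $u$ is continuous, and we can define
$$Z=\{u=0\}\cap D\qquad\text{and}\qquad M=(\partial\Omega\cap D)\setminus Z.$$
In the open set $D\setminus Z$, we have $\ind_\Omega=u^{-2}(u^2\ind_\Omega)\in BV_{loc}$, and the variations $u+t\varphi$ give
\begin{equation}\label{e:eq}
\Delta u=\beta u\,\mu\qquad\text{in}\quad D\setminus Z.
\end{equation}

\begin{lemma}[Density estimates]\label{l:density}
Suppose that $u(x)\neq0$ and $1/2\le u/u(x)\le2$ in $B_r(x)$. Then $\mu(B_r(x))\le Cr^{d-1}$. If $x\in M$, then also $\mu(B_r(x))\ge cr^{d-1}$. In particular, $\mu=\HH^{d-1}\res M$.
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{e:comp}. Comparing with $(u,\Omega\setminus B_\rho(x))$, we get $\Per(\Omega\cap B_\rho(x))\le C\frac{d}{d\rho}|\Omega\cap B_\rho(x)|$ for a.e.\ $\rho<r$. If $x\in M$, the isoperimetric inequality then gives $|\Omega\cap B_r(x)|\ge cr^d$. The same holds for the complement, and the relative isoperimetric inequality gives the lower bound. By \cite[Theorem 2.56]{AFP}, $\HH^{d-1}\res M\le C\mu$, so that $\HH^{d-1}(M\setminus\partial^e\Omega)=0$.
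\end{proof}

\subsection{The frequency function}
We define
$$H(x,r)=r^{1-d}\int_{\partial B_r(x)}u^2\,d\HH^{d-1}\qquad\text{and}\qquad N(x,r)=\frac{r^{2-d}J_\beta(u,\Omega;B_r(x))}{H(x,r)}.$$

\begin{lemma}[Monotonicity of the frequency]\label{l:freq}
We have $H>0$ and $r\,\partial_rH=2NH$, and $N$ is non-decreasing in $r$. If $z\in Z$, then $N(z,r)\ge1$ and $u$ takes both signs in every neighborhood of $z$.
\end{lemma}

\begin{proof}
Let $x=0$ and $\mathcal J(r)=J_\beta(u,\Omega;B_r)$. By \eqref{e:outer}, $\mathcal J(r)=\int_{\partial B_r}u\,\partial_ru$ for a.e.\ $r$, that is, $H'=2r^{1-d}\mathcal J$. In \eqref{e:inner} we take $\xi(y)=\phi(|y|)y$, where $\phi\ge0$ is non-increasing. Since $\dive_\tau\xi\ge(d-2)\phi+|y|\phi'$, we obtain
$$r\mathcal J'\ge(d-2)\mathcal J+2r\int_{\partial B_r}(\partial_ru)^2$$
in the sense of measures. Hence, where $H>0$,
$$N'\ge\frac{2r^{3-2d}}{H^2}\bigg(\int_{\partial B_r}u^2\int_{\partial B_r}(\partial_ru)^2-\Big(\int_{\partial B_r}u\,\partial_ru\Big)^2\bigg)\ge0.$$
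If $H(R)>0$, it follows that $H(r)\ge(r/R)^{2N(R)}H(R)$ as long as $H>0$ on $[r,R]$, and hence for all $r\le R$. Thus, if $H(x,r)=0$ for some $r$, then $u$ vanishes in the largest ball in $D$ with center $x$. As $D$ is connected and $u\not\equiv0$, this is impossible.

Let $z\in Z$ and $\lambda=N(z,0^+)$. The rescalings $u_r=H(z,r)^{-1/2}u(z+r\,\cdot)$ satisfy $\rho^{1-d}\int_{\partial B_\rho}u_r^2\to\rho^{2\lambda}$ as $r\to0$, for every $\rho>0$. By \eqref{e:cacc} and Lemma \ref{l:holder}, a subsequence converges to a harmonic function $h$ with $h(0)=0$ and $\rho^{1-d}\int_{\partial B_\rho}h^2=\rho^{2\lambda}$. So $\lambda\ge1$ and $h$ takes both signs.
\end{proof}

Lemma \ref{l:freq} and \eqref{e:cacc} show that, for $\alpha\in(0,1]$ and $\rho\le r$,
\begin{equation}\label{e:growth}
N(x,\rho)\ge\alpha\qquad\Longrightarrow\qquad\sup_{B_\rho(x)}|u|\le C\Big(\frac\rho r\Big)^\alpha\sup_{B_r(x)}|u|.
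\end{equation}
In particular, for a minimizer in $\overline B_1$ with $|u|\le1$, and for every $\beta$,
\begin{equation}\label{e:linear}
|u(x)|\le C\dist(x,Z)\qquad\text{for every}\quad x\in B_{7/8}.
\end{equation}

\subsection{A Harnack inequality}

\begin{lemma}\label{l:harnack}
There is a dimensional constant $c_0\in(0,1/2)$ such that, if $\beta r\le1$ and $B_r(x_0)\cap Z=\emptyset$, then $1/2\le u/u(x_0)\le2$ in $B_{c_0r}(x_0)$.
\end{lemma}

\begin{proof}
We use a standard point selection. We may assume that $B_r(x_0)=B_1$ and $u>0$. It is sufficient to find a dimensional bound for
$$Q=\max\Big\{\frac{1/2-|x|}{|x-y|}\ :\ x,y\in\overline B_{1/2},\ \ |\log u(x)-\log u(y)|\ge\log2\Big\},$$
where $Q=0$ if there is no such pair. Suppose that $Q_k\to\infty$ for a sequence $u_k$. Let the maximum be attained at $(x_k,y_k)$, and set $\rho_k=|x_k-y_k|\to0$. If $x,y\in B_{Q_k\rho_k/2}(x_k)$ and $|x-y|<\rho_k/2$, then $(1/2-|x|)/|x-y|>Q_k$, so $|\log u_k(x)-\log u_k(y)|<\log2$. Hence $w_k=u_k(x_k+\rho_k\,\cdot)/u_k(x_k)$ satisfies $0<w_k(x)\le2^{2|x|+1}$ in $B_{Q_k/2}$. By Lemma \ref{l:holder} and Liouville's theorem, $w_k\to1$ locally uniformly. But $|\log w_k|\ge\log2$ at a point of $\partial B_1$, which is a contradiction.
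\end{proof}

\section{Lipschitz continuity}\label{s:lip}

\subsection{Small scales}
The following computation is the key to the gradient bound.

\begin{lemma}[A vector field for the Riesz kernel]\label{l:field}
Let $e$ be a unit vector, let $\gamma'(t)=-t^{1-d}$, and set
$$Y(x)=\frac{(e\cdot x)\,x}{|x|^d}+\gamma(|x|)\,e+\frac{2x}{|x|^{d-1}}.$$
Then, for every $x\neq0$ and every unit vector $\nu$, we have $\displaystyle\dive_\tau Y(x)\ge-\frac{e\cdot x}{|x|^d}$.
\end{lemma}

\begin{proof}
Let $x^\tau=x-(x\cdot\nu)\nu$. The tangential divergences of the three terms are
$$\frac{e\cdot x^\tau-e\cdot x}{|x|^d}+d\,\frac{(e\cdot x)(x\cdot\nu)^2}{|x|^{d+2}},\qquad-\frac{e\cdot x^\tau}{|x|^d},\qquad2(d-1)\frac{(x\cdot\nu)^2}{|x|^{d+1}}.$$
We add them and use that $2(d-1)\ge d$.
\end{proof}

We denote by $a(x,r)$ the average of $\nabla u$ on $B_r(x)$. By \eqref{e:comp} and the mean value property of $\nabla h$,
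\begin{equation}\label{e:averages}
|a(x,\rho)-a(x,r)|\le C\Big(\frac\beta r\Big)^{1/2}\sup_{B_r(x)}|u|\qquad\text{for}\quad \frac r2\le\rho\le r.
\end{equation}

\begin{lemma}[Gradient bound away from the nodal set]\label{l:grad}
Let $(u,\Omega)$ be a $\beta$-minimizer in $\overline B_1$ with $\beta\le1$, $u(0)=1$ and $1/2\le u\le2$. If $0\notin\partial\Omega$, then $|\nabla u(0)-a(0,1)|\le C\beta^{1/4}$.
\end{lemma}

\begin{proof}
\noindent{\bf Step 1. \it The bulk term.} Let $r\le1/4$. By Lemmas \ref{l:holder} and \ref{l:density}, $|u-1|\le Cr^{1/2}$ in $B_r$ and $\mu(B_r)\le Cr^{d-1}$. If $h$ is the harmonic replacement of $u$ in $B_r$, then \eqref{e:eq} gives
$$\int_{B_r}|\nabla(u-h)|^2=\beta\int_{B_r}(h-u)u\,d\mu\le Cr^{d-1/2}.$$
Iterating \eqref{e:camp}, we get $\int_{B_r}|\nabla u|^2\le Cr^{d-1/2}$. Summing over dyadic annuli,
\begin{equation}\label{e:bulk}
\int_{B_r}|x|^{1-d}|\nabla u|^2\,dx\le Cr^{1/2}\qquad\text{and}\qquad\int_{B_r}|x|^{1-d}|u^2-u|\,d\mu\le C.
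\end{equation}

\noindent{\bf Step 2. \it The Riesz transform.} Let $r\le1/8$, and let $Y$ be as in Lemma \ref{l:field}, with $\gamma(r)=0$. We fix $\eps<r$ such that $B_\eps\cap\partial\Omega=\emptyset$. We cut $Y$ off in $B_{2r}\setminus B_r$, and in $B_\eps\setminus B_{\eps/2}$ we interpolate between $Y$ and the constant $\gamma(\eps)e$. This gives a field $\xi\in C_c^\infty(B_{2r};\R^d)$ such that $\xi=Y$ in $B_r\setminus B_\eps$ and $|D\xi|\le C|x|^{1-d}$, with $C$ independent of $\eps$. By Lemma \ref{l:field}, \eqref{e:inner} and \eqref{e:bulk},
$$-\beta\int_{B_r}\frac{e\cdot x}{|x|^d}\,u^2\,d\mu\le\beta\int u^2\dive_\tau\xi\,d\mu+C\beta r^{1-d}\mu(B_{2r})\le C(r^{1/2}+\beta).$$
Since $e$ is arbitrary, the second bound in \eqref{e:bulk} yields
$$\Big|\beta\int_{B_r}\frac x{|x|^d}\,u\,d\mu\Big|\le C(r^{1/2}+\beta).$$

\noindent{\bf Step 3. \it Conclusion.} The function $u$ is harmonic near the origin. Green's identity and \eqref{e:eq} give
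$$a(0,r)-\nabla u(0)=\frac{\beta}{d|B_1|}\int_{B_r}\Big(\frac x{|x|^d}-\frac x{r^d}\Big)u\,d\mu,$$
so $|a(0,r)-\nabla u(0)|\le C(r^{1/2}+\beta)$. Summing \eqref{e:averages} over dyadic scales, we also have $|a(0,r)-a(0,1)|\le C(\beta/r)^{1/2}$. We now choose $r=\beta^{1/2}/8$.
\end{proof}

\begin{prop}[Harmonic approximation in the Lipschitz norm]\label{p:approx}
Let $(u,\Omega)$ be a $\beta$-minimizer in $\overline B_1$ with $\beta\le1$ and $|u|\le1$, and let $h$ be the harmonic replacement of $u$ in $B_1$. Then
$$\|\nabla u-\nabla h\|_{L^\infty(B_{1/2})}\le C\beta^{1/4}.$$
\end{prop}

\begin{proof}
As $|M|=0$, it is sufficient to consider a Lebesgue point $x\in B_{1/2}\setminus M$ of $\nabla u$. We set $\rho=\min\{\dist(x,Z),1/8\}$ and $a(x,0)=\nabla u(x)$. By \eqref{e:linear}, $\sup_{B_r(x)}|u|\le Cr$ for $c_0\rho\le r\le1/8$. At these scales the right-hand side of \eqref{e:averages} is at most $C(\beta r)^{1/2}$. Summing, and using \eqref{e:comp} in $B_1$, we obtain
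$$|a(x,c_0\rho)-\nabla h(x)|\le|a(x,c_0\rho)-a(x,1/8)|+|a(x,1/8)-\nabla h(x)|\le C\beta^{1/2}.$$
If $\rho=0$, we are done. Otherwise, by Lemma \ref{l:harnack}, we can apply Lemma \ref{l:grad} to $u(x+c_0\rho\,\cdot)/u(x)$, and we get $|\nabla u(x)-a(x,c_0\rho)|\le C\beta^{1/4}|u(x)|/\rho\le C\beta^{1/4}$.
\end{proof}

\subsection{Large scales}

\begin{lemma}[Linear growth from the free boundary]\label{l:large}
Let $(u,\Omega)$ be a $\beta$-minimizer in $\overline B_1$ with $\beta\ge1$, $0<u\le1$ in $B_1$ and $0\in\partial\Omega$. Then $\sup_{B_r}u\le Cr$ for $1/\beta\le r\le1$.
\end{lemma}

\begin{proof}
\noindent{\bf Step 1. \it H\"older growth.} Let $x\in\partial\Omega$, $B_r(x)\subset B_1$ and $r\ge1/\beta$. Lemmas \ref{l:harnack} and \ref{l:density} bound the surface term of the frequency from below, so that $N(x,c_0/\beta)\ge\alpha$ for a dimensional $\alpha\in(0,1)$. By monotonicity and \eqref{e:growth},
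\begin{equation}\label{e:alpha}
\sup_{B_\rho(x)}u\le C\Big(\frac\rho r\Big)^\alpha\sup_{B_r(x)}u\qquad\text{for}\quad\frac1\beta\le\rho\le r.
\end{equation}

\noindent{\bf Step 2. \it Improvement of the exponent.} Let $\Lambda(r)=\big(\mean{B_r}u^2\big)^{1/2}$ and $\kappa=\alpha^2/(2d)$. We claim that
\begin{equation}\label{e:step}
\Lambda(r/2)\le\tfrac12\Lambda(r)+C(\beta r)^{-\kappa}\Lambda(8r)\qquad\text{for}\quad1/\beta\le r\le1/8.
\end{equation}
By scaling, we may assume that $r=1$, $\beta\geq1$ and $\sup_{B_4}u=1$; then $\Lambda(8)\ge c$ by \eqref{e:cacc}. By \eqref{e:alpha}, $u<t:=C\beta^{-\alpha}$ on $\partial\Omega\cap\overline B_2$. Let $\zeta\in C^\infty_c(B_3;[0,1])$ be equal to $1$ on $B_2$, and let $u_1=(u-t\zeta)^+$. As $0\le u_1\le u$ and $\int_{B_3}|\nabla u|^2\le C$, we have
$$J_\beta(u_1,\Omega;B_3)\le J_\beta(u,\Omega;B_3)+Ct.$$
The function $u_1$ vanishes near $\partial\Omega\cap B_2$, so $w=(2\ind_\Omega-1)u_1$ belongs to $H^1(B_2)$. Let $h\in H^1(B_2)$ be the harmonic replacement of $w$ in $B_1$. We define $(u_2,\Omega_2)$ as $(|h|,\{h>0\})$ in $B_1$ and as $(u_1,\Omega)$ elsewhere. In $B_2$ we have $u_2^2\ind_{\Omega_2}=(h^+)^2\in W^{1,1}$. Hence this couple is admissible and, by \eqref{e:bv}, has no surface energy in $B_2$. Therefore
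$$J_\beta(u,\Omega;B_3)\le J_\beta(u_2,\Omega_2;B_3)=J_\beta(u_1,\Omega;B_3)-\int_{B_1}|\nabla(w-h)|^2,$$
and $\int_{B_1}|\nabla(w-h)|^2\le Ct$. Since $0\le u-|w|\le t$, the Poincar\'e inequality gives
\begin{equation}\label{e:modulus}
\big\|u-|h|\big\|_{L^2(B_1)}\le C\beta^{-\alpha/2}.
\end{equation}
Taking $\rho=\beta^{-\alpha/(2d)}$ and using \eqref{e:alpha} at the origin, we get
$$|h(0)|\le\mean{B_\rho}|h|\le C\rho^\alpha+C\rho^{-d/2}\beta^{-\alpha/2}\le C\beta^{-\kappa}.$$
Finally, the expansion in spherical harmonics shows that the mean of $(h-h(0))^2$ on $B_{1/2}$ is at most one quarter of the mean of $h^2$ on $B_1$. Together with \eqref{e:modulus}, this proves \eqref{e:step}.

\noindent{\bf Step 3. \it Iteration.} Let $r_k=2^{-k}$ and $q_k=\max_{0\le j\le k}\Lambda(r_j)/r_j$. Then $q_3\le8$, and \eqref{e:step} gives $q_{k+1}\le\big(1+C(\beta r_k)^{-\kappa}\big)q_k$ whenever $k\ge3$ and $\beta r_k\ge1$. The sum of $(\beta r_k)^{-\kappa}$ over these $k$ is at most $(1-2^{-\kappa})^{-1}$. Hence $q_k\le C$ for these $k$, and we conclude by \eqref{e:cacc}.
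\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}\,(ii)]
By scaling and \eqref{e:cacc}, it is sufficient to show that $|\nabla u|\le C$ in $B_{1/2}$ when $(u,\Omega)$ is a $\beta$-minimizer in $\overline B_1$, with $|u|\le1$ and $\beta>0$ arbitrary. We first notice that
\begin{equation}\label{e:both}
\sup_{B_r(y)}|u|\le Cr\qquad\text{for}\quad y\in(M\cup Z)\cap B_{3/4}\quad\text{and}\quad1/\beta\le r\le1/8.
\end{equation}
Indeed, let $R=\min\{\dist(y,Z),1/8\}$. For $r\ge R$, the bound follows from \eqref{e:linear}. For $r<R$, we combine the bound at scale $R$ with Lemma \ref{l:large}, rescaled to $B_R(y)$.

Given $x\in B_{1/2}$, we set $\delta=\dist(x,M\cup Z)$ and $r=\min\{\max\{\delta,1/\beta\},1/16\}$. Then $\sup_{B_r(x)}|u|\le Cr$: this is trivial if $r=1/16$, and follows from \eqref{e:both} otherwise. Moreover, either $r\le\delta$ and $u$ is harmonic in $B_r(x)$, or $\beta r\le1$ and Proposition \ref{p:approx} applies. In both cases $|\nabla u|\le C$ in $B_{r/2}(x)$, which proves \eqref{e:lip}.

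If $v\ge0$ on $\partial D$, then replacing $u$ with $|u|$ in $D$ gives another solution. By Lemma \ref{l:freq}, it has no zeros in $D$. So $u$ has constant sign in $D$, and it is positive because of its trace.
\end{proof}

\section{Regularity of the free boundary}\label{s:fb}

Let $(u,\Omega)$ be a $\beta$-minimizer in $D$ with $u\not\equiv0$. We study the free boundary away from $Z$ in Theorem \ref{t:away}, and near $Z$ in Theorem \ref{t:nodal}. Together with Proposition \ref{p:existence}, these results prove Theorem \ref{t:main}\,(i) and (iii). We define $\Reg(\partial\Omega)$ as the set of points of $\partial\Omega\cap D$ near which $\partial\Omega$ is an analytic hypersurface and $u$ is analytic up to it from both sides.

We will use the following form of the first variation. Suppose that $|\nabla u-p|\le L$ a.e.\ in a ball $B\subset D$, for some $p\in\R^d$. Then, for every Lipschitz field $\xi$ with compact support in $B\setminus Z$,
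\begin{equation}\label{e:weighted}
\Big|\int\big(u^2\dive_\tau\xi+2u\,p\cdot\xi\big)\,d\mu\Big|\le2L\int|u||\xi|\,d\mu.
\end{equation}
To see this, we compare $(u,\Omega)$ with $(u,({\rm id}+t\xi)(\Omega))$, we use the area formula and the bound $|u(x+t\xi)-u(x)-t\,p\cdot\xi|\le L|t||\xi|$, and we let $t\to0^\pm$.

\subsection{The free boundary away from the nodal set}

\begin{teo}\label{t:away}
The set $\Sing(\partial\Omega)\setminus Z$ is empty if $d\le7$. If $d\ge8$, it is countably $(d-8)$-rectifiable and has locally finite $\HH^{d-8}$ measure in $D\setminus Z$.
\end{teo}

\begin{proof}
In a small ball $B\Subset D\setminus Z$, the couple $(|u|,\Omega)$ solves \eqref{e:pb} with its own boundary data, which are positive. So the results of \cite{GLV} recalled in the introduction apply. Let $S$ be the singular set of the almost-minimizer $\Omega$ in $B$.

\noindent{\bf Step 1. \it Analyticity outside $S$.} Near a point of $M\setminus S$, which we take as the origin, $M$ is the graph of a $C^\infty$ function $\eta$ with $\eta(0)=0$ and $\nabla\eta(0)=0$. Let $\nu$ be the upward normal, and let $u_+$ and $u_-$ be the restrictions of $u$ above and below $M$. Integrating by parts in \eqref{e:eq} and in \eqref{e:inner}, with $\xi$ normal to $M$, we find
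\begin{equation}\label{e:system}
u_+=u_-,\qquad\partial_\nu u_+-\partial_\nu u_-=\beta u,\qquad u\dive_\tau\nu+\partial_\nu u_++\partial_\nu u_-=0\qquad\text{on }M.
\end{equation}
In the spirit of \cite{KNS,KLM}, we reduce to Morrey's theorem \cite{Mor}. It states that a smooth solution of an analytic system in a half-ball, with analytic conditions on the flat boundary, is analytic up to the boundary near the origin, provided that the linearization at the origin is elliptic and satisfies the complementing condition, for some Agmon--Douglis--Nirenberg weights.

Let $\psi$ be harmonic in $\{y_d>0\}$ and smooth up to the boundary, with $\psi(y',0)=\eta(y')$ near the origin. Subtracting a multiple of $y_d$, we may assume that $\nabla\psi(0)=0$. We set $w_\pm(y)=u_\pm(y',\psi(y)\pm y_d)$. In a small half-ball,
$$\dive\big(A_\pm(\nabla\psi)\nabla w_\pm\big)=0\qquad\text{and}\qquad\Delta\psi=0,$$
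where $A_\pm$ are analytic and $A_\pm(0)=Id$. The conditions \eqref{e:system} become analytic conditions on $\{y_d=0\}$. We give the weights $(2,2,3)$ to the unknowns $(w_+,w_-,\psi)$, the weights $(0,0,-1)$ to the equations and the weights $(-2,-1,-1)$ to the boundary conditions. The principal part of the linearization at the origin is then $\Delta\dot w_\pm=\Delta\dot\psi=0$, with
$$\dot w_+=\dot w_-,\qquad\partial_d\dot w_++\partial_d\dot w_-=0,\qquad u(0)\Delta_{y'}\dot\psi=\partial_d\dot w_+-\partial_d\dot w_-\qquad\text{on }\{y_d=0\}.$$
Consider a solution $(b_+,b_-,b)e^{ik\cdot y'-|k|y_d}$ with $k\ne0$. The first two conditions give $b_\pm=0$, and the third gives $b=0$. This is the complementing condition. Hence $\psi$ and $w_\pm$ are analytic, and so are $\eta$ and $u_\pm$. Thus $\Sing(\partial\Omega)\cap B=S$, which is empty for $d\le7$.

\noindent{\bf Step 2. \it Structure of $S$.} Let $L$ be the Lipschitz constant of $u$ in $B$. Applying \eqref{e:weighted} to $\xi/u^2$, with $p=0$, we get $|\int\dive_\tau\xi\,d\mu|\le4L\int|\xi|/|u|\,d\mu$. So $M\cap B$ is an integral varifold with bounded mean curvature. For such varifolds, a ball is called $(k+1,\eps)$-symmetric if, after rescaling, the varifold is $\eps$-close in it to a cone invariant under a $(k+1)$-dimensional space of translations. By \cite[Theorem 1.4]{NV}, the set $S^k_\eps$ of the points $x$ such that no $B_r(x)$, $r<1$, is $(k+1,\eps)$-symmetric is $k$-rectifiable and has locally finite $\HH^k$ measure.

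Let $K\subset B$ be compact. We claim that, for some $\eps>0$, no ball $B_r(x)$ with $x\in S\cap K$ and $r<\eps$ is $(d-7,\eps)$-symmetric. Otherwise, a sequence of rescalings of $\Omega$ at singular points converges to a perimeter minimizer, the boundaries converging as varifolds, and in $B_1$ the limit is a cone invariant in $d-7$ directions. By Simons' theorem \cite{Sim} it is a half-space, which contradicts the $\eps$-regularity theorem for almost-minimizers \cite{Tam}. Hence, after a dilation, $S\cap K\subset S^{d-8}_\eps$.
\end{proof}

\subsection{The free boundary near the nodal set}
Let $z\in Z$. By \eqref{e:growth} and Proposition \ref{p:approx}, in $B_{R/2}(z)$ the gradient $\nabla u$ differs from a continuous function by $O(R^{1/4})$. So its essential oscillation on $B_r(z)$ tends to zero as $r\to0$, and it has an essential limit $\nabla u(z)$ at $z$. We set
$$\Sigma=\{z\in Z\ :\ \nabla u(z)=0\}.$$

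\begin{teo}\label{t:nodal}
The set $\Omega$ has locally finite perimeter in $D$. Moreover, $\Sing(\partial\Omega)\cap Z$ is contained in $\Sigma\cup(\overline M\cap Z)$, which has Hausdorff dimension at most $d-2$.
\end{teo}

The proof relies on two lemmas.

\begin{lemma}[Non-critical zeros]\label{l:flat}
Let $\sigma\in(0,1]$. Let $(u,\Omega)$ be a $\beta$-minimizer in $B_4$ such that $u(0)=0$ and $|\nabla u-e_d|\le\sigma/8$ a.e. Then $Z\cap B_2$ is contained in a $1$-Lipschitz graph,
$$\int_{B_1}|u|^{\sigma-1}\,d\mu\le C(d,\sigma)\qquad\text{and}\qquad\HH^{d-2+\sigma}\big(\overline M\cap Z\cap B_{1/2}\big)<\infty.$$
\end{lemma}

\begin{proof}
In this proof the constants depend on $d$ and $\sigma$. In the cylinder $\{|x'|<2,\ |x_d|<2\}$, the set $Z$ is a $1$-Lipschitz graph, and $\frac12\dist(x,Z)\le|u(x)|\le2\dist(x,Z)$ for $x\in B_2$. For $x\in B_2\setminus Z$, Lemma \ref{l:density} applies in the balls $B_r(x)$ with $r\le|u(x)|/4$. The set $B_2\cap\{t\le|u|\le2t\}$ is covered by $Ct^{1-d}$ balls of radius $t/4$ centered in it. Hence
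\begin{equation}\label{e:layers}
\mu\big(B_2\cap\{t\le|u|\le2t\}\big)\le C\quad\text{for all }t>0,\qquad\text{and so}\qquad\int_{B_2}|u|^\sigma\,d\mu\le C.
\end{equation}

\noindent{\bf Step 1. \it A Hardy inequality.} Let $\eps=\sigma/8$, and let $\eta\ge0$ be Lipschitz with compact support in $B_2$. Let $\psi$ be an odd Lipschitz function, non-negative on $(0,\infty)$ and vanishing near zero. We apply \eqref{e:weighted} with $p=e_d$, $L=\eps$ and $\xi=\eta\,\psi(u)e_d$. Writing $s=|u|$, we get
$$\int\eta\,\Big[2(1-\eps)s\psi(s)-(1+\eps)s^2|\psi'(s)|\Big]\,d\mu\le\int|\nabla\eta|\,s^2\psi(s)\,d\mu.$$
We choose $\psi(s)=\chi(s/\tau)\max\{s,t\}^{\sigma-2}$ for $s\geq0$, where $0<2\tau<t$, $\mu(\{|u|=t\})=0$, and $\chi$ is a smooth cut-off, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Then $s^2\psi\le s^\sigma$. On $\{s<t\}$, the only negative contribution comes from $\chi'$. By \eqref{e:layers} it is at most $Ct^{\sigma-2}\tau$ in absolute value. On $\{s>t\}$, the bracket equals $(\sigma-4\eps+\eps\sigma)s^{\sigma-1}\ge\frac\sigma2s^{\sigma-1}$. Letting $\tau\to0$ and then $t\to0$, we obtain
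\begin{equation}\label{e:hardy}
\int\eta\,|u|^{\sigma-1}\,d\mu\le\frac2\sigma\int|\nabla\eta|\,|u|^\sigma\,d\mu.
\end{equation}
With \eqref{e:layers}, this gives the first estimate. By scaling, for $z\in Z\cap B_1$ and $r\le1/2$,
$$F(z,r):=\int_{B_r(z)}|u|^{\sigma-1}\,d\mu\le Cr^{d-2+\sigma}.$$

\noindent{\bf Step 2. \it A decay property.} We claim that there is $\delta\in(0,1/4)$ such that, for $z\in Z\cap B_1$ and $r\le1/2$,
\begin{equation}\label{e:clear}
|u|\le\delta r\ \text{ on }M\cap B_r(z)\qquad\Longrightarrow\qquad|u|\le\delta r/2\ \text{ on }M\cap B_{r/2}(z).
\end{equation}
Under the assumption in \eqref{e:clear}, the inequality \eqref{e:hardy} gives $F(z,\rho-\frac r{4d})\le C\delta F(z,\rho)$ for $3r/4\le\rho\le r$. Using this $d$ times, we get $F(z,3r/4)\le C\delta^dr^{d-2+\sigma}$. If there were $y\in M\cap B_{r/2}(z)$ with $|u(y)|>\delta r/2$, the lower density bound in $B_{\delta r/8}(y)$ would give $F(z,3r/4)\ge c(\delta r)^{d-2+\sigma}$. This is impossible for small $\delta$, and the claim follows.

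\noindent{\bf Step 3. \it Conclusion.} Let $x\in\overline M\cap Z\cap B_{1/2}$ and $r\le1/8$. Suppose that $|u|\le\delta r$ on $M\cap B_{2r}(x)$. We pick $y\in M\cap B_{r/2}(x)$ and a point $z\in Z$ closest to $y$. Then $B_r(z)\subset B_{2r}(x)$, and iterating \eqref{e:clear} we get $|u(y)|\le2\delta|y-z|<\frac12\dist(y,Z)$, which is false. Hence $|u|>\delta r$ at some point of $M\cap B_{2r}(x)$. The lower density bound at this point, and the bound $|u|\le6r$ in $B_{3r}(x)$, give $F(x,3r)\ge cr^{d-2+\sigma}$. Since $|u|^{\sigma-1}\mu$ is a finite measure on $B_1$, the second estimate follows from \cite[Theorem 2.56]{AFP}.
\end{proof}

\begin{lemma}[Covering of the critical zeros]\label{l:cover}
Let $K\subset D$ be compact and let $d-2<s\le d-1$. There are $r_1,C_1>0$ with the following property. For every $x\in K$ and $r\le r_1$, there are finitely many balls $B_{\rho_i}(x_i)$, centered in $\overline B_r(x)$, such that $\sum_i\rho_i^s\le\frac12(r/2)^s$ and the set $G=\overline B_r(x)\setminus\bigcup_iB_{\rho_i}(x_i)$ satisfies
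$$G\cap\Sigma=\emptyset\qquad\text{and}\qquad\HH^{d-1}\big(G\cap(M\cup Z)\big)\le C_1r^{d-1}.$$
\end{lemma}

\begin{proof}
Suppose that the conclusion fails, with $C_1=k$, for some $x_k\in K$ and $r_k\to0$. Let $u_k=H(x_k,r_k)^{-1/2}u(x_k+r_k\,\cdot)$, and let $M_k,Z_k,\Sigma_k$ be the rescaled sets. For a fixed small $r_0$, the function $H(\cdot,r_0)$ is continuous and positive on $K$. So, by Lemma \ref{l:freq}, $N$ is bounded on $K\times(0,r_0]$, and the $u_k$ are locally uniformly bounded. By Lemma \ref{l:holder} and Proposition \ref{p:approx}, a subsequence converges in $W^{1,\infty}_{loc}(\R^d)$ to a harmonic function $h$ with $\int_{\partial B_1}h^2=1$.

The compact set $\{h=|\nabla h|=0\}\cap\overline B_1$ has dimension at most $d-2$ (see \cite{HS}). We cover it by finitely many balls centered in it with $\sum_i\rho_i^s\le2^{-s-1}$, and we call $G$ the rest of $\overline B_1$. Let $y\in G$. We claim that, for large $k$, a fixed neighborhood of $y$ is disjoint from $\Sigma_k$ and meets $M_k\cup Z_k$ in a set of bounded $\HH^{d-1}$ measure. If $h(y)\ne0$, this follows from Lemma \ref{l:density}. If $h(y)=0$, then $p=\nabla h(y)\neq0$. Hence there are $z_k\in Z_k$ with $z_k\to y$, and $\rho>0$ such that $|\nabla u_k-p|\le|p|/8$ in $B_{4\rho}(z_k)$ for large $k$. The claim now follows from Lemma \ref{l:flat} with $\sigma=1$. Since $G$ is compact, we reach a contradiction.
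\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nodal}]
\noindent{\bf Step 1. \it The perimeter and the set $\Sigma$.} Let $K=\overline B_{2R}(x_0)\subset D$, $d-2<s\le d-1$ and $r\le\min\{R,r_1\}$. We apply Lemma \ref{l:cover} to $B_r(x_0)$, then to each of the balls obtained, and so on. The radii are at least halved at each step, so all the centers lie in $K$. The radii of the $j$-th generation satisfy $\sum\rho^s\le2^{-j}r^s$, and hence $\sum\rho^{d-1}\le2^{-j}r^{d-1}$. The points of $B_r(x_0)$ that belong to none of the sets $G$ are covered by every generation. They form an $\HH^s$-null set, which contains $\Sigma\cap B_r(x_0)$. Therefore $\dim_\HH\Sigma\le d-2$ and
$$\HH^{d-1}\big((M\cup Z)\cap B_r(x_0)\big)\le2C_1r^{d-1}.$$
As $\partial\Omega\cap D\subset M\cup Z$, the set $\Omega$ has locally finite perimeter in $D$, by \cite[Proposition 3.62]{AFP}.

\noindent{\bf Step 2. \it The set $\overline M\cap Z$.} For every $z\in Z\setminus\Sigma$ and $\sigma\in(0,1]$, Lemma \ref{l:flat} applies in a small ball around $z$, after a rotation and a rescaling. Hence $(\overline M\cap Z)\setminus\Sigma$ has dimension at most $d-2$.

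\noindent{\bf Step 3. \it The remaining points.} Let $z\in\partial\Omega\cap Z$, with $z\notin\Sigma\cup\overline M$. In a small cylinder around $z$, the set $Z$ is a Lipschitz graph containing $\partial\Omega$. So $\ind_\Omega$ is constant on each side of $Z$. The two constants are different, and thus $\partial\Omega=Z$ there. For $\varphi$ supported in the cylinder, the variation $u+t\varphi$ changes the surface energy by $O(t^2)$. Hence $u$ is harmonic near $z$. Since $\nabla u(z)\ne0$, we conclude that $z\in\Reg(\partial\Omega)$.
\end{proof}

\appendix

\section{Examples of singular minimizers}

We first show that the Simons cone is a free boundary. We use a variant of the sub-calibration of De Philippis and Paolini \cite{DP}, with an exponent for which the divergence vanishes only to first order on the cone.

\begin{prop}\label{p:simons}
Let $d\ge8$ and $\beta>0$. There are a ball $D$ centered at the origin, a set $E$ and a function $v\ge1/2$ for which \eqref{e:pb} has a solution with $\Sing(\partial\Omega)=(\{0\}\times\R^{d-8})\cap D$.
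\end{prop}

\begin{proof}
Here the constants may depend on $\beta$. For $x=(y,z)\in\R^4\times\R^4$, we set $s=|y|$, $t=|z|$, $\mathcal C=\{s=t\}$ and
$$X=\frac{(s^{3/2}y,\,-t^{3/2}z)}{(s^5+t^5)^{1/2}}.$$
Then $|X|=1$, and $X$ is the exterior normal to $\{s<t\}$ on $\mathcal C\setminus\{0\}$. A direct computation gives
$$(s^5+t^5)^{3/2}\dive X=3\big(s^{13/2}-t^{13/2}\big)-\tfrac{11}2(st)^{3/2}\big(s^{7/2}-t^{7/2}\big).$$
For $s\ge t$ we have $(st)^{3/2}(s^{7/2}-t^{7/2})\le\frac7{13}(s^{13/2}-t^{13/2})$, since $\sinh7\theta\le\frac7{13}\sinh13\theta$ for $\theta\ge0$. As $3-\frac{77}{26}>0$, we obtain
\begin{equation}\label{e:strict}
\dive X\ge c\,(s-t)|x|^{-2}\qquad\text{in}\quad\{s>t\}.
\end{equation}

Let $u$ minimize $J_\beta(\cdot,\{s<t\};B_R)$ in $B_R\subset\R^8$, with $u=1$ outside $B_R$. Then $0\le u\le1$ and $\Delta u=\beta u\,\HH^7\res\mathcal C$ in $B_R$. Since $\HH^7(\mathcal C\cap B_r(x))\le Cr^7$, the Green representation shows that $u\in C^{0,1/2}_{loc}(B_R)$ and $1-u\le CR$. We fix $R$ so small that $u\ge1/2$. By uniqueness, $u$ is a symmetric function of $(s,t)$. So $u$ is harmonic in $\{s>t\}$ and satisfies there the Robin condition $X\cdot\nabla u=\frac\beta2u$ on $\mathcal C\setminus\{0\}$. The Schauder estimates for $r^{-1/2}(u(r\,\cdot)-u(0))$ on a fixed annulus give $|\nabla u|\le C|x|^{-1/2}$ and $|D^2u|\le C|x|^{-3/2}$ in $\{s>t\}\cap B_{R/2}$. The function $f=2X\cdot\nabla u/u-\beta$ vanishes on $\mathcal C\setminus\{0\}$ and satisfies $|\nabla f|\le C|x|^{-3/2}$, so $|f|\le C(s-t)|x|^{-3/2}$. As $\dive(u^2X)=u^2(\dive X+f+\beta)$, \eqref{e:strict} and the symmetry give $r_0\in(0,R/4)$ such that
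\begin{equation}\label{e:subcal}
\operatorname{sign}(s-t)\dive(u^2X)\ge\beta u^2\qquad\text{a.e.\ in}\quad B_{2r_0}.
\end{equation}

We extend $u$ and $X$ to $\R^d$, constantly in the last $d-8$ variables, and we take $D=B_{r_0}$, $v=u$ and $E=\{s<t\}\cap B_{2r_0}$. Let $(\widetilde u,\widetilde\Omega)\in\mathcal V\times\mathcal E$. By truncation, we may assume that $0\le\widetilde u\le1$, and we write $\widetilde u=u\phi$. Testing the equation for $u$ with $u(\phi^2-1)$, we get
$$J_\beta(\widetilde u,\widetilde\Omega)-J_\beta(u,E)=\int_Du^2|\nabla\phi|^2+\beta\Big(\int_{\partial^*\widetilde\Omega}\widetilde u^2-\int_{\partial^*E}\widetilde u^2\Big).$$
We apply the divergence theorem to $\widetilde u^2X$; the singular set of $X$ has codimension $8$ and is removed by a cut-off. By \eqref{e:subcal}, the term in parentheses is at least
$$\int_D(\ind_{\widetilde\Omega}-\ind_E)\dive(\phi^2u^2X)\ge\int_{\widetilde\Omega\Delta E}u^2\big(\beta\phi^2-2\phi|\nabla\phi|\big).$$
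Hence $J_\beta(\widetilde u,\widetilde\Omega)-J_\beta(u,E)\ge\int_{\widetilde\Omega\Delta E}u^2(|\nabla\phi|-\beta\phi)^2\ge0$, and $(u,E)$ is the required solution.
\end{proof}

\begin{prop}\label{p:nodal-ex}
Let $\beta>0$.
\begin{enumerate}[\rm(a)]
\item For every $d\ge2$, there is a solution of \eqref{e:pb} in $B_1$ with $\Sing(\partial\Omega)=\{x_1=x_2=0\}\cap B_1$.
\item There are a disk $D\subset\R^2$, a function $v\in C^\infty_c(\R^2)$ and a set $E$ of finite perimeter such that \eqref{e:pbA} has a unique solution, and $\Per(\Omega;D)=\infty$ for this solution. In particular, \eqref{e:pb} has no solution.
\end{enumerate}
\end{prop}

\begin{proof}
A couple in $\mathcal A$ is a solution if $u$ is harmonic in $D$ and there is no surface energy in $\overline D$. For (a), it is thus sufficient to take $u=v=x_1x_2$ and $\Omega=E=\{x_1>0,\,x_2>0\}\cap B_2$.

For (b), let $D=\{z\in\mathbb C:|z-1|<1\}$. The map $\zeta=1/z$ sends $D$ onto $\{\operatorname{Re}\zeta>1/2\}$. The harmonic function $h=\operatorname{Im}e^{-\zeta-\sqrt\zeta}$ vanishes to infinite order at $z=0$, so it belongs to $C^\infty(\overline D)$ and has an extension $v\in C_c^\infty(\R^2)$. It changes sign across each of the curves $\operatorname{Im}(\zeta+\sqrt\zeta)=k\pi$, $k\in\mathbb Z$. The $k$-th curve is a graph over $\operatorname{Re}\zeta\in[1/2,\infty)$, on which $|\operatorname{Im}\zeta|\le|k|\pi$. In the $z$-plane, it joins the origin to a point of modulus at least $(1/2+|k|\pi)^{-1}$. Summing over $k$, we get $\Per(\{h>0\};D)=\infty$.

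Let $I_j$ be the angular intervals of the arcs that form $\{h>0\}\cap\partial D$, and let
$$E=\bigcup_j\big\{1+\rho e^{i\theta}\ :\ \theta\in I_j,\ 1\le\rho<1+|I_j|\big\},\qquad\Omega_0=E\cup\big(\{h>0\}\cap D\big).$$
The set $E$ has finite perimeter, since $\sum_j|I_j|\le2\pi$. The couple $(v,\Omega_0)$ belongs to $\mathcal A$, because $v^2\ind_{\Omega_0}=(v^+)^2\ind_D+v^2\ind_E$, and it has no surface energy in $\overline D$. So it is a solution, and every solution $(u,\Omega)$ has $u=v$ and no surface energy in $\overline D$. By \eqref{e:bv}, $\ind_\Omega$ is constant on each component of $\{h\ne0\}\cap D$. By the maximum principle, each component reaches an arc of $\partial D$ on which $h\ne0$, and there the constant must agree with $\ind_E$. Hence $\Omega=\Omega_0$ almost everywhere. The last claim follows from Proposition \ref{p:existence}.
\end{proof}

\begin{thebibliography}{99}

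\bibitem{Alm} F.~J. Almgren, \emph{Dirichlet's problem for multiple valued functions and the regularity of mass minimizing integral currents}, in: Minimal Submanifolds and Geodesics, North-Holland, 1979, 1--6.

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BH} S. Brendle, P.-K. Hung, \emph{Area bounds for minimal surfaces that pass through a prescribed point in a ball}, Geom. Funct. Anal. 27 (2017), 235--239.

\bibitem{DP} G. De Philippis, E. Paolini, \emph{A short proof of the minimality of Simons cone}, Rend. Semin. Mat. Univ. Padova 121 (2009), 233--241.

\bibitem{ES} I.~U. Erneta, M. Soria-Carro, \emph{Lipschitz regularity for Poisson equations involving measures supported on $C^{1,\rm Dini}$ interfaces}, arXiv:2405.06028.

\bibitem{GPV} C. Gasparetto, F. Paiano, B. Velichkov, \emph{Regularity for free boundary surfaces minimizing degenerate area functionals}, arXiv:2503.02535.

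\bibitem{GLV} S. Guarino Lo Bianco, D.~A. La Manna, B. Velichkov, \emph{A two-phase problem with Robin conditions on the free boundary}, J. \'Ec. polytech. Math. 8 (2021), 1--25; arXiv:2003.14139.

\bibitem{GLV2} S. Guarino Lo Bianco, D.~A. La Manna, B. Velichkov, \emph{Free boundary cluster with Robin condition on the transmission interface}, Calc. Var. Partial Differential Equations 64 (2025); arXiv:2204.00381.

\bibitem{HS} R. Hardt, L. Simon, \emph{Nodal sets for solutions of elliptic equations}, J. Differential Geom. 30 (1989), 505--522.

\bibitem{KNS} D. Kinderlehrer, L. Nirenberg, J. Spruck, \emph{Regularity in elliptic free boundary problems I}, J. Analyse Math. 34 (1978), 86--119.

\bibitem{KLM} H. Koch, G. Leoni, M. Morini, \emph{On optimal regularity of free boundary problems and a conjecture of De Giorgi}, Comm. Pure Appl. Math. 58 (2005), 1051--1076.

\bibitem{Mor} C.~B. Morrey, \emph{Multiple Integrals in the Calculus of Variations}, Springer, 1966, Chapter 6.

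\bibitem{Mu} M. M\"uller, \emph{On elliptic equations involving surface measures}, arXiv:2212.06494.

\bibitem{NV} A. Naber, D. Valtorta, \emph{The singular structure and regularity of stationary varifolds}, J. Eur. Math. Soc. 22 (2020), 3305--3382; arXiv:1505.03428.

\bibitem{Sim} J. Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. 88 (1968), 62--105.

\bibitem{SZ} N. Soave, A. Zilio, \emph{Uniform bounds for strongly competing systems: the optimal Lipschitz case}, Arch. Ration. Mech. Anal. 218 (2015), 647--697.

\bibitem{Tam} I. Tamanini, \emph{Boundaries of Caccioppoli sets with H\"older-continuous normal vector}, J. Reine Angew. Math. 334 (1982), 27--39.

\bibitem{Zhu} J.~J. Zhu, \emph{Moving-centre monotonicity formulae for minimal submanifolds and related equations}, J. Funct. Anal. 274 (2018), 1530--1552.

\end{thebibliography}

\end{document}
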